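\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Complete classes of designs for nonlinear models:\\
An exact criterion and sharp support sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Stufken [\textit{Ann. Statist.} \textbf{40} (2012) 1665--1681] gave a
sufficient condition for designs with few support points to form a complete
class in a nonlinear model. We give a necessary and sufficient condition, and
derive from it tests that contain theirs but need no partition of the
information matrix. For a sum of $L$ exponentials this leads to sharp answers.
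When $L=2$, four-point designs form a complete class if and only if the ratio of
the rates is at most $\rho^*\approx123.26$; the known sufficient bound was
$61.98$. For every $L$, $2L$ points suffice on an open set of rates, whereas
widely separated rates require exactly $L(L+1)/2+\lfloor L^2/4\rfloor+1$ points.

\medskip\noindent
\textit{AMS subject classifications.} Primary 62K05; secondary 62J02.\\
\textit{Key words.} Locally optimal, Loewner ordering, contact set,
support points.
\end{abstract}

\section{Introduction}\label{sec1}

Choosing a design for a nonlinear model is an optimization problem whose
dimension is not known in advance, because the number of support points is one
of the unknowns. The solution also depends on the criterion, on the functions of
the parameters that are of interest, and on the parameters themselves. We
consider locally optimal designs, for which the parameters are fixed at a prior
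guess.

Complete classes reduce this problem for many criteria at once. A class of
designs is called complete if every design $\xi$ is dominated by a member
$\xi^*$ of the class, meaning that $I_{\xi^*}\ge I_\xi$ for the information
matrices in the Loewner ordering. Any criterion that respects this ordering can
then be optimized within the class. The first result of this kind is due to de la
Garza (1954), for polynomial regression.

For nonlinear models with one regression variable, small complete classes were
obtained by Yang and Stufken (2009), Yang (2010) and Dette and Melas (2011).
These papers improve a design by raising one diagonal element of the information
matrix while all other elements stay fixed. Yang and Stufken (2012) raise a
principal submatrix instead. Dette and Schorning (2013) proved the same theorem
through principal representations, and Hu, Yang and Stufken (2015) used it to
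find optimal designs. Auxiliary functions can be added to those that are held
fixed; see Dette and Melas (2011, Remark 4.3). We recall that this device has
also been developed by Y.~Hua and M.~Yang under the name of ancillary functions.

All of these conditions are only sufficient. When they fail, one does not learn
whether more points are needed or whether a different choice of submatrix would
have succeeded. They are also sensitive to small changes in the model, since the
support size is governed by the number of linearly independent elements that
must be held fixed.

In this paper no element is held fixed. We show that completeness is decided by
the sets on which positive definite linear functions of the one-point
information matrix attain their maximum. The resulting criterion is necessary
and sufficient. It yields generalizations of both main theorems of Yang and
Stufken (2012), together with a local converse. The link between such linear
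functions and admissibility is classical [Karlin and Studden (1966), Pukelsheim
(1993, Chapter 10)], and related dual arguments appear in Dette and Melas (2011,
Remark 3.2) and Dette, Liu and Yue (2022). That positive definite matrices are
enough is an instance of the density principle of Arrow, Barankin and Blackwell
(1953).

Most of our effort goes into evaluating the criterion for sums of $L$
exponentials. Yang and Stufken (2012) obtained complete classes with $2L$ points
for $L=2$ when the ratio of the rates is below $61.98$, and for $L=3$ for a range
of equally spaced rates. We find the exact range for $L=2$, and show that their
theorem cannot cover it under any partition. For general $L$ we obtain $2L$
points without equal spacing, and we prove that the number of points required
for unrestricted rates is asymptotically $3L^2/4$.

Section~\ref{sec2} fixes the notation and states the theorem to be improved.
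The general results are in Section~\ref{sec3} and the applications in
Section~\ref{sec4}. Section~\ref{sec5} describes what remains open, and the
technical propositions are collected in the Appendix.

\section{Information matrix and approximate designs}\label{sec2}

An approximate design $\xi=\{(c_i,\omega_i)\}$ is a probability measure with
finite support in a compact interval $[A,B]$. As in the earlier papers, the
information matrix for the $p\times1$ parameter vector $\theta$ is assumed to
have the form
\begin{equation}\label{info}
I_\xi(\theta)=P(\theta)M(\xi)P(\theta)^T,\qquad M(\xi)=\sum_i\omega_iC(c_i),
\end{equation}
where $P(\theta)$ is nonsingular and $C(c)$ is nonnegative definite and
continuous in $c$. The dependence of $C$ on $\theta$ is suppressed. Thus
$\tilde\xi$ dominates $\xi$ exactly when $M(\tilde\xi)\ge M(\xi)$. For a
symmetric matrix, $N>0$ means that $N$ is positive definite.

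For an integer $k\ge1$ and a sign $\eps=\pm1$, let $\Xi(k,\eps)$ be the
following class:
\begin{itemize}
\item[(a)] for $k=2n-1$, $\eps=1$, the designs with at most $n$ points,
including $B$;
\item[(b)] for $k=2n-1$, $\eps=-1$, the designs with at most $n$ points,
including $A$;
\item[(c)] for $k=2n$, $\eps=1$, the designs with at most $n+1$ points,
including $A$ and $B$;
\item[(d)] for $k=2n$, $\eps=-1$, the designs with at most $n$ points.
\end{itemize}
A prescribed endpoint may have weight zero. If $E$ is the set of prescribed
endpoints, then $\Xi(k,\eps)$ consists of the designs with at most $m$ support
points outside $E$, where
\[
k=2m+|E|.
\]
Note that $B\in E$ if and only if $\eps=1$, and $A\in E$ if and only if
$\eps(-1)^k=1$.

Functions $u_0,\dots,u_k$ form a Chebyshev system if $\det(u_l(z_i))>0$ for all
$A\le z_0<\dots<z_k\le B$. Partition
\begin{equation}\label{part}
C=\begin{pmatrix}C_{11}&C_{21}^T\\ C_{21}&C_{22}\end{pmatrix},
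\end{equation}
and let $1,\Psi_1,\dots,\Psi_{k-1}$ be a basis for the span of the constant
function and the elements of $C_{11}$ and $C_{21}$. Theorem 1 of Yang and
Stufken (2012) states that $\Xi(k,\eps)$ is complete if, for every vector
$Q\ne0$,
\begin{equation}\label{YS}
\{1,\Psi_1,\dots,\Psi_{k-1}\}\ \text{ and }\
\{1,\Psi_1,\dots,\Psi_{k-1},\eps Q^TC_{22}Q\}\ \text{ are Chebyshev systems.}
\end{equation}
Their Theorem 2 is a version that can be checked by differentiation.

\section{Main results}\label{sec3}

For a symmetric $p\times p$ matrix $N$, put
\[
\phi_N(c)=\tr\{NC(c)\},\qquad
S_N=\Bigl\{c\in[A,B]:\phi_N(c)=\max_{[A,B]}\phi_N\Bigr\}.
\]
We call $S_N$ the contact set of $N$. If $C=ff^T$ and $N>0$, it is the set where
the curve $f$ touches a circumscribed ellipsoid centered at the origin. Two
lemmas connect contact sets with domination and with sign changes.

\begin{Lemma}\label{lem1}
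\begin{itemize}
\item[(a)] For every design $\xi$ and every $\delta>0$ there are a matrix $N>0$
and a design $\xi_\delta$ supported in $S_N$ with
$M(\xi_\delta)\ge M(\xi)-\delta I$.
\item[(b)] Let $N>0$ and let $\xi$ be supported in $S_N$. If $\tilde\xi$
dominates $\xi$, then $M(\tilde\xi)=M(\xi)$ and $\tilde\xi$ is supported in
$S_N$. If moreover the matrices $C(c)$, $c\in S_N$, are affinely independent,
then $\tilde\xi=\xi$.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a) we use the variational argument of Kiefer and Wolfowitz (1960). The
matrices $M$ of all designs form the convex hull of $C([A,B])$, which is compact.
Among those with $M-M(\xi)+\delta I\ge0$, let $M(\xi_\delta)$ maximize
$\det\{M-M(\xi)+\delta I\}$. The maximum is at least $\delta^p$, so that
\[
N=\{M(\xi_\delta)-M(\xi)+\delta I\}^{-1}>0 .
\]
A small step from $M(\xi_\delta)$ toward $C(c)$ is feasible. Differentiating the
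logarithm of the determinant along it gives
$\phi_N(c)\le\tr\{NM(\xi_\delta)\}$ for all $c$. The right-hand side is the mean
of $\phi_N$ under $\xi_\delta$, so $\xi_\delta$ is supported in $S_N$.

In (b), $\tr\{NM(\tilde\xi)\}\ge\tr\{NM(\xi)\}=\max\phi_N$. Hence equality holds
and $\tilde\xi$ is supported in $S_N$. Since $N>0$ and
$M(\tilde\xi)-M(\xi)\ge0$, equality of the traces forces $M(\tilde\xi)=M(\xi)$.
Under affine independence this matrix determines the weights.
\end{proof}

\begin{Lemma}\label{lem2}
If $S_N\setminus E$ has more than $m$ points, then there are
$A\le z_0<\dots<z_k\le B$ at which $G=\max\phi_N-\phi_N$ satisfies
\begin{equation}\label{alt}
\eps(-1)^{k-i}G(z_i)\ge0,\qquad i=0,\dots,k.
\end{equation}
\end{Lemma}

\begin{proof}
Exactly $m+1$ of the signs $\eps(-1)^{k-i}$ are negative. Assign points of
$S_N\setminus E$ to these indices, in increasing order. The first sign is
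positive only if $A\in E$, and then we take $z_0=A$. Likewise we take $z_k=B$ if
the last sign is positive. Place each remaining $z_i$ between its neighbors. Now
\eqref{alt} holds because $G\ge0$ on $[A,B]$ and $G=0$ on $S_N$.
\end{proof}

The first theorem is the exact criterion.

\begin{Theorem}\label{main1}
Let the information matrix be as in \eqref{info}.
\begin{itemize}
\item[(a)] The class $\Xi(k,\eps)$ is complete if and only if, for every $N>0$,
each design supported in $S_N$ has the same information matrix as some design in
$\Xi(k,\eps)$.
\item[(b)] In particular, the class is complete if
\begin{equation}\label{contact}
|S_N\setminus E|\le m\qquad\text{for every }N>0 .
\end{equation}
\item[(c)] Suppose that $S_N$ is finite for every $N>0$, and that the values of
$C$ at any $m+|E|+1$ distinct points are affinely independent. Then
\eqref{contact} is also necessary.
\end{itemize}
\end{Theorem}

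\begin{proof}
Necessity in (a) follows from Lemma~\ref{lem1}(b). For sufficiency, replace
$\xi_\delta$ in Lemma~\ref{lem1}(a) by a member of $\Xi(k,\eps)$ with the same
matrix. The matrices of this class form a compact set, and any limit point as
$\delta\to0$ is at least $M(\xi)$. Part (b) is a special case.

For (c), suppose that $|S_N\setminus E|>m$ and let $e=|S_N\cap E|$. The convex
hull of $C(S_N)$ has dimension at least $m+e$. A member of $\Xi(k,\eps)$ that is
supported in $S_N$ has at most $m+e$ support points. The matrices of such designs
lie in finitely many simplices of dimension less than $m+e$, which cannot cover
the hull. By Lemma~\ref{lem1}(b), the class is not complete.
\end{proof}

The assumptions in (c) are mild. They hold if $C=ff^T$ for an analytic Chebyshev
system $f$, no $\phi_N$ with $N>0$ is constant, and $m+|E|\le2p-2$. Indeed, given
$2p-1$ points, a product of two combinations of the components of $f$ can be made
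to vanish at all but any chosen one of them.

The next result replaces \eqref{YS} by a system of inequalities.

\begin{Theorem}\label{main2}
Suppose that for all $A\le z_0<\dots<z_k\le B$ there are numbers $r_0,\dots,r_k$
such that
\begin{equation}\label{cert}
\eps(-1)^{k-i}r_i\ge0\ \text{ for all }i,\qquad \sum_ir_i\le0,\qquad
0\ne\sum_ir_iC(z_i)\ge0 .
\end{equation}
Then $\Xi(k,\eps)$ is a complete class.
\end{Theorem}

\begin{proof}
If \eqref{contact} fails for some $N>0$, take $G$ and the $z_i$ from
Lemma~\ref{lem2}. Every term $r_iG(z_i)$ is then nonnegative. This is impossible,
because $\max\phi_N\ge0$ and therefore
\[
\sum_ir_iG(z_i)=(\max\phi_N)\sum_ir_i-\tr\Bigl\{N\sum_ir_iC(z_i)\Bigr\}<0 .
\qedhere
\]
\end{proof}

Theorem 1 of Yang and Stufken (2012) is a special case. Under \eqref{YS}, let
$r_i$ be $\eps$ times the cofactor of $\eps Q^TC_{22}(z_i)Q$ in the determinant
of the second system. These numbers do not depend on $Q$ and have the required
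signs. They give the sum zero for $1$, $C_{11}$ and $C_{21}$, and a positive
definite sum for $C_{22}$.

For a version based on derivatives, let $w_1,\dots,w_k$ be any positive functions
and define
\begin{equation}\label{T}
T_0u=u,\qquad T_ju=(T_{j-1}u/w_j)',\quad j=1,\dots,k.
\end{equation}
We assume that these derivatives exist on $[A,B]$ for $u=1$ and for the elements
of $C$.

\begin{Theorem}\label{main3}
If $\eps T_k1\le0$ and $0\ne\eps T_kC\ge0$ at every point of $[A,B]$, then
$\Xi(k,\eps)$ is a complete class.
\end{Theorem}

\begin{proof}
Again let $G$ be as in Lemma~\ref{lem2}, with $N>0$. By the mean value theorem,
$T_1G$ satisfies \eqref{alt}, with $k-1$ in place of $k$, at points between the
$z_i$. After $k$ such steps we reach a point where $\eps T_kG\ge0$. But
$\eps T_kG=(\max\phi_N)\eps T_k1-\tr(N\eps T_kC)<0$ everywhere.
\end{proof}

In the notation of Yang and Stufken (2012), their Theorem 2 is the case $w_1=1$,
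$w_{l+1}=|f_{l,l}|$. Then $T_k$ annihilates $1$, $C_{11}$ and $C_{21}$, and
$T_kC_{22}$ is a positive multiple of their matrix $F$.

To exploit the freedom in $T_k$ we use a theorem of P\'olya (1922). A linear
differential operator of order $k$, with smooth coefficients and a positive
leading coefficient, is a positive function times an operator \eqref{T} with
smooth weights if and only if its kernel has a basis $u_1,\dots,u_k$ whose
Wronskians $W(u_1,\dots,u_j)$, $j=1,\dots,k$, have no zeros on the interval. In
particular, with $D$ denoting differentiation, any product of factors $D+s$ with
real $s$ is of this form. A first consequence is that complete class results
survive perturbations of the model.

\begin{Corollary}\label{stable}
Let $C$ and the $w_j$ be smooth. Suppose that $T_k$ annihilates $1$, $C_{11}$ and
$C_{21}$, and that $\eps T_kC_{22}>0$ on $[A,B]$. Suppose also that
$\int_A^BC_{11}>0$ and that $1$ is not in the span of the elements of $C_{11}$.
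If a nonnegative definite $\tilde C$ and its first $k$ derivatives are uniformly
close enough to those of $C$, then $\Xi(k,\eps)$ is complete for $\tilde C$ on
$[A,B]$ and on each of its subintervals.
\end{Corollary}

\begin{proof}
Choose a linear functional $\ell$ on the kernel of $T_k$ with $\ell(1)=-1$ and
$\ell(C_{11})=\int_A^BC_{11}$. An element of the kernel is determined by its
derivatives of order less than $k$ at any one point. Hence there is an operator
$K$ of order less than $k$, with smooth coefficients, such that
$Ku\equiv\ell(u)$ on the kernel. For $\delta>0$, let
$\tilde T=T_k+\eps\delta K$. Then $\eps\tilde T1=-\delta$ and
\[
\eps\tilde TC=\begin{pmatrix}\delta\,\ell(C_{11})&O(\delta)\\
O(\delta)&\eps T_kC_{22}+O(\delta)\end{pmatrix}.
\]
For small $\delta$ the Schur complement shows that this matrix is positive
definite on $[A,B]$. Also $\tilde T$ satisfies P\'olya's condition, since the
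solutions of a differential equation depend continuously on its coefficients.
Fix such a $\delta$. Then $\eps\tilde T\tilde C>0$ for $\tilde C$ near $C$, and
Theorem~\ref{main3} applies.
\end{proof}

On short intervals the inequalities of Theorem~\ref{main3} are also necessary,
apart from boundary cases.

\begin{Theorem}\label{main4}
Let $C$ be $k$ times continuously differentiable near $c_0$, and consider the
following inequalities in $b=(b_0,\dots,b_k)$:
\begin{equation}\label{lmi}
b_0\le0,\qquad \eps b_k\ge0,\qquad \sum_{j=0}^kb_jC^{(j)}(c_0)\ge0 .
\end{equation}
\begin{itemize}
\item[(a)] If some solution makes the matrix positive definite, then
$\Xi(k,\eps)$ is complete on every sufficiently short interval containing $c_0$.
\item[(b)] If $b=0$ is the only solution, then $\Xi(k,\eps)$ fails to be complete
on every sufficiently short interval containing $c_0$.
\end{itemize}
\end{Theorem}

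\begin{proof}
In (a) we may assume that $\eps b_k>0$. The operator $\eps\sum b_jD^j$ satisfies
P\'olya's condition near $c_0$, as is seen from the solutions with
$u_j^{(i-1)}(c_0)=\delta_{ij}$. Now use Theorem~\ref{main3}.

For (b), write $G=a-\phi_N$ and consider the linear map
\[
(a,N)\mapsto\bigl(G(c_0),G'(c_0),\dots,G^{(k)}(c_0)\bigr).
\]
It is onto, since for any $b$ orthogonal to its range either $b$ or $-b$ solves
\eqref{lmi}. The image of $\{a>0,\,N>0\}$ is therefore an open convex cone. If
this cone missed the ray $\{(0,\dots,0,\eps t):t>0\}$, there would be a vector
$b\ne0$ that is nonpositive on the cone and nonnegative on the ray, and such a
vector solves \eqref{lmi}. So for some $a>0$ and $N>0$ the function $G$ has a
zero of order $k$ at $c_0$, with $\eps G^{(k)}(c_0)>0$.

Let $[A,B]$ contain $c_0$. Choose nodes $z_1,\dots,z_k$ by taking each endpoint
outside $E$ once and each of $m-1+|E|$ interior points twice. This gives $m+1$
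distinct points, none of them in $E$. As the interval shrinks, the map from
$(a,N)$ to the divided differences $G[z_1,\dots,z_j]$, $j\le k$, converges to a
map that is onto. Hence these divided differences can be made zero by a change
in $(a,N)$ that tends to zero. On a short interval we then still have $N>0$, and
\[
G(c)=G[z_1,\dots,z_k,c]\prod_i(c-z_i),
\]
where the first factor has sign $\eps$. Since $B$ is a node exactly when
$\eps=-1$, we get $G\ge0$ on $[A,B]$, and $S_N$ is the set of nodes. The values
of $C$ at these points are affinely independent, because functions $a-\phi_N$
take arbitrary values there. By Lemma~\ref{lem1}(b), a design with support $S_N$
is dominated only by itself, and it is not in $\Xi(k,\eps)$.
\end{proof}

\section{Applications}\label{sec4}

We consider independent observations with constant variance and mean
\begin{equation}\label{model}
\eta(x,\theta)=\sum_{l=1}^La_le^{-\lambda_lx},\qquad x\in[U,V],
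\end{equation}
where $U<V$, $a_l\ne0$, $0<\lambda_1<\dots<\lambda_L$, and all $2L$ parameters
are unknown. Here \eqref{info} holds with $c=x$ and $C=ff^T$, where
\[
f(x)=(e^{-\lambda_1x},\dots,e^{-\lambda_Lx},
xe^{-\lambda_1x},\dots,xe^{-\lambda_Lx})^T .
\]
A shift of $x$ only changes $P(\theta)$, so we take $U=0$ in the proofs. We may
also rescale the rates. All results remain true for $V=\infty$, since each design
lies in a bounded interval and the lower bounds are proved on the half-line.

Zeros are always counted with multiplicity. We need two classical facts [P\'olya
and Szeg\H{o} (1976), Part V, Chapter 1].
\begin{itemize}
\item[(Z1)] A nonzero function $\sum p_j(x)e^{-s_jx}$, with distinct real $s_j$
and polynomials $p_j$ of degree less than $m_j$, has fewer than $\sum m_j$ real
zeros. Hence Hermite interpolation by such functions at $\sum m_j$ nodes is
uniquely solvable.
\item[(Z2)] A nonzero sum $\sum\beta_je^{-s_jx}$, with increasing $s_j$, has no
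more real zeros than $(\beta_j)$ has sign changes. For a nonzero piecewise
polynomial $\sigma$, the function $\int_0^\infty\sigma(u)e^{-uy}\,du$ has no more
positive zeros than $\sigma$ has sign changes.
\end{itemize}

For a finite multiset $\Sigma$ of positive numbers, let $\Phi_\Sigma(x)$ be the
sum of the residues in $s$ of
\begin{equation}\label{res}
\frac{e^{-sx}}{s}\prod_{\sigma\in\Sigma}\frac{\sigma}{\sigma-s}.
\end{equation}
The residue at $s=0$ is $1$. Integration over a large circle shows that
$\Phi_\Sigma$ has a zero of order $|\Sigma|$ at $x=0$. Call $\Sigma$
\emph{attainable} if it consists of sums $\lambda_i+\lambda_j$, each value
occurring at most three times, and $1-\Phi_\Sigma=\phi_N$ for some $N>0$.

Proposition~\ref{p1} in the Appendix translates Section~\ref{sec3} into two
rules. If no function $1-\phi_N$ with $N>0$ has $2n+1$ real zeros, then $n$
points, including $U$, suffice. If there is an attainable multiset of size
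$2n-1$, then some $n$-point design is dominated only by itself.

\subsection{Two exponential terms}

Let $L=2$ and $\rho=\lambda_2/\lambda_1$. Scale the rates so that
$\lambda_2-\lambda_1=1$, and put $\lambda=2\lambda_1=2/(\rho-1)$ and
$s_j=\lambda+j$. Then
\[
\phi_N(x)=\sum_{j=0}^2p_j(x)e^{-s_jx},
\]
where the quadratics $p_j$ are given by
\begin{equation}\label{form}
p_0(x)u^2+p_1(x)uv+p_2(x)v^2=(u,v,xu,xv)\,N\,(u,v,xu,xv)^T .
\end{equation}
If $N>0$, this form in $(u,v)$ is positive definite for every real $x$, and so is
its coefficient of $x^2$. Conversely, every form with these two properties comes
from some $N>0$. To see this, subtract $\delta(1+x^2)(u^2+v^2)$ for a small
$\delta>0$, and use that a nonnegative biquadratic form in two pairs of variables
is a sum of squares of bilinear forms [Calder\'on (1973)].

Let $\Sigma$ contain each of $s_0,s_1,s_2$ three times, and write
$\Phi=\Phi_\Sigma=1-\sum\pi_j(x)e^{-s_jx}$. The residues in \eqref{res} give
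\[
\bigl(\pi_0(-y),\pi_1(-y),\pi_2(-y)\bigr)=\frac{(s_0s_1s_2)^3}{16}
\Bigl(\frac{Q_0(y)}{s_0},\,-\frac{8Q_1(y)}{s_1},\,\frac{Q_2(y)}{s_2}\Bigr),
\]
where
\begin{align*}
Q_0(y)&=(y-1/s_0+9/2)^2+1/s_0^2+15/4,\\
Q_1(y)&=(y-1/s_1)^2+1/s_1^2+6,\\
Q_2(y)&=(y-1/s_2-9/2)^2+1/s_2^2+15/4 .
\end{align*}
Define
\begin{equation}\label{R}
R_\lambda(y)=\frac{\pi_1(-y)^2}{4\pi_0(-y)\pi_2(-y)}
=\frac{16s_0s_2}{s_1^2}\,\frac{Q_1(y)^2}{Q_0(y)Q_2(y)},\qquad
\kappa(\lambda)=\sup_{y\in\mathbb R}R_\lambda(y).
\end{equation}
By Proposition~\ref{p2}, $\kappa$ is strictly increasing on $(0,1/30]$ and equals
$1$ at a single point $\lambda^*$ of this interval. Put $\rho^*=1+2/\lambda^*$.
The proposition proves that $123<\rho^*<124$, and numerical evaluation of
\eqref{R} gives $\rho^*\approx123.26$. The bound $61.98$ of Yang and Stufken
(2012) is the ratio at which the limit of $R_\lambda$ at infinity equals $1$.

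\begin{Theorem}\label{two}
For model \eqref{model} with $L=2$, the following hold on every interval $[U,V]$.
\begin{itemize}
\item[(a)] If $\lambda_2/\lambda_1\le\rho^*$, the designs with at most four
points, including $U$, form a complete class.
\item[(b)] If $\lambda_2/\lambda_1>\rho^*$, there is a five-point design that is
dominated only by itself.
\end{itemize}
\end{Theorem}

\begin{proof}
If $\lambda<\lambda^*$, then $\kappa(\lambda)<1$. By the remarks after
\eqref{form}, the nine-element multiset $\Sigma$ is attainable, which gives (b).
If $\lambda^*\le\lambda\le1/30$, Proposition~\ref{p3} shows that no $1-\phi_N$
with $N>0$ has nine real zeros, which gives (a). The remaining case
$\lambda>1/30$, that is, $\rho<61$, is covered by Theorem 3 of Yang and Stufken
(2012), which states (a) for $\rho<61.98$.
\end{proof}

At $\rho=\rho^*$, part (a) cannot be obtained from \eqref{YS} by any
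reparametrization and partition. Suppose that it could, so that $k\le8$. For some
nonzero combination $w$ of the components of $f$, the cofactor functionals
$u\mapsto\sum r_iu(z_i)$ would annihilate $1$ and $w^2$ and be nonnegative
definite on $C$. Expand them in divided differences, normalize, and let all $z_i$
tend to a point $x$. A limit $\ell$ is a nonzero combination of derivatives of
order at most $8$ at $x$ with the same properties. It annihilates
$\psi=1-\Phi(\cdot-x)+w^2$.

Since $\kappa=1$ and $R_\lambda(\infty)<1$, the form \eqref{form} of $1-\Phi$ is
nonnegative with finitely many zeros $(t_i;u_i:v_i)$, where $t_i$ is finite and
$u_iv_i\ne0$. Write $w=l_1e^{-\lambda_1x}+l_2e^{-\lambda_2x}$ with linear
$l_1,l_2$. By (Z1) we can choose $x$ so that
\[
u_il_1(x+t_i)e^{-\lambda_1x}+v_il_2(x+t_i)e^{-\lambda_2x}\ne0
\qquad\text{for all }i.
\]
The form of $\psi$ is then strictly positive, so $\psi=\phi_N$ with $N>0$. Now
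$\tr\{N\ell(C)\}=0$ forces $\ell(C)=0$, contrary to the solvability of Hermite
interpolation.

\subsection{Nearly equal and nearly equally spaced rates}

For $L\ge3$, equal spacing makes many of the sums $\lambda_i+\lambda_j$ coincide.
With the partition used by Yang and Stufken (2012), a generic small change in the
rates raises $k$ from $4L-1$ to $L(L+1)+1$. Corollary~\ref{stable} shows that the
complete class is unaffected. For $D$-optimality, persistence near equally spaced
rates was proved by Dette, Melas and Wong (2006).

\begin{Theorem}\label{open}
For model \eqref{model} with $L\ge2$, the designs with at most $2L$ points,
including $U$, form a complete class on every interval $[U,V]$ in each of the
following cases:
\begin{itemize}
\item[(a)] $\lambda_L/\lambda_1<\rho_L$, where $\rho_L>1$ depends only on $L$;
\item[(b)] the vector of rates lies in a sufficiently small neighborhood of a
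given equally spaced vector with $\lambda_2\le3\lambda_1$.
\end{itemize}
\end{Theorem}

\begin{proof}
We apply Corollary~\ref{stable} with $k=4L-1$ and $\eps=-1$, first on a fixed
interval $[0,V_0]$. In both cases the two assumptions on $C_{11}$ follow from
(Z1).

For (a), take $\lambda_1=1$. Replace $f$ by the successive divided differences of
$s\mapsto e^{-sx}$ at $\lambda_1,\lambda_1,\dots,\lambda_L,\lambda_L$, which is a
nonsingular linear transformation. As $\lambda_L\to1$, the new components and
their derivatives converge uniformly to those of $(-x)^je^{-x}/j!$,
$0\le j\le2L-1$. In this limiting model let $C_{22}$ be the last diagonal
element. The operator $D(D+2)^{4L-2}$ annihilates $1$, $C_{11}$ and $C_{21}$, and
maps $C_{22}$ to a negative multiple of $e^{-2x}$.

For (b), scale the spacing to $1$, and put $\lambda=2\lambda_1\ge1$,
$s_j=\lambda+j$ and $q=2L-2$. Let $C_{22}$ be the lower $L\times L$ block. The
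operator $D\prod_{j=0}^q(D+s_j)^2$ annihilates $1$, $C_{11}$ and $C_{21}$, and
maps $x^2e^{-s_jx}$ to $-2h_je^{-s_jx}$, where $h_j=s_j\{j!(q-j)!\}^2$. So we need
$(h_{i+j})_{i,j=0}^{L-1}>0$. Each of the sequences
\[
s_jj!=\int_0^\infty t^j(t+\lambda-1)e^{-t}dt,\qquad
j!=\int_0^\infty t^je^{-t}dt,\qquad
(q-j)!=\int_0^\infty t^{-j}t^qe^{-t}dt
\]
has a positive definite Hankel matrix. The claim follows from the Schur product
theorem.

It remains to choose $V_0$. If $\gamma$ is the smallest eigenvalue of
$\int_0^1ff^T$, then for $N>0$,
\[
\max_{[0,1]}\phi_N\ge\gamma\tr N,\qquad \phi_N(x)\le|f(x)|^2\tr N .
\]
Near either limiting model, $\gamma$ is bounded away from zero and $f(x)\to0$
uniformly as $x\to\infty$. Take $V_0\ge1$ with $|f(x)|^2<\gamma$ for $x\ge V_0$.
For $V>V_0$ the contact sets on $[0,V]$ and $[0,V_0]$ agree, and
Theorem~\ref{main1}(a) completes the proof.
\end{proof}

\subsection{Widely separated rates}

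When the rates are far apart, the support size is no longer of the order of the
number of parameters. Let
\[
n_L=\frac{L(L+1)}2+\Bigl\lfloor\frac{L^2}4\Bigr\rfloor+1,
\]
so that $n_2=5$, $n_3=9$, $n_4=15$ and $n_5=22$.

\begin{Theorem}\label{wide}
For model \eqref{model} with $L\ge2$, the following hold on every interval
$[U,V]$.
\begin{itemize}
\item[(a)] If $\lambda_{l+1}\ge2\lambda_l$ for all $l$, the designs with at most
$n_L$ points, including $U$, form a complete class.
\item[(b)] If $\lambda_2>\rho^*\lambda_1$ and each further rate exceeds a bound
that depends only on the preceding rates, there is a design with $n_L$ support
points that is dominated only by itself.
\end{itemize}
\end{Theorem}

\begin{proof}
In (a) the sums $\lambda_i+\lambda_j$, $i\le j$, are distinct. For $N>0$, the
operator $\prod_{i\le j}(D+\lambda_i+\lambda_j)^2$ maps $1-\phi_N$ to
\[
\beta_0+\sum_{i\le j}\beta_{ij}e^{-(\lambda_i+\lambda_j)x},\qquad
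\beta_0>0,\quad\beta_{jj}<0 .
\]
Exactly $j-1$ exponents lie between $2\lambda_{j-1}$ and $2\lambda_j$. The number
of sign changes over this stretch is even, and hence at most
$2\lfloor j/2\rfloor$. In total there are at most $1+2\lfloor L^2/4\rfloor$ sign
changes. By (Z2) and Rolle's theorem, $1-\phi_N$ has at most
$L(L+1)+1+2\lfloor L^2/4\rfloor=2n_L-1$ real zeros.

For (b), we show by induction that there is an attainable multiset of size
$\nu_L=2n_L-1$. The case $L=2$ is in the proof of Theorem~\ref{two}. For $L\ge3$,
put
\[
r_L=\nu_L-\nu_{L-1}-3=2L+2\lfloor L/2\rfloor-3 .
\]
This number is odd and at most $3(L-1)$. Moreover $2r_L-2<\nu_{L-1}$. For $L=3$
and $4$ this reads $8<9$ and $16<17$, and for $L\ge5$ it follows from
$6L-8<L(L-1)+9\le\nu_{L-1}$. Proposition~\ref{p4} now gives the induction step.
\end{proof}

For arbitrary rates, (Z1) allows $1-\phi_N$ at most $3L(L+1)/2$ zeros, so that
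$\lceil3L(L+1)/4\rceil$ points always suffice. The largest support size needed
over all rates is therefore exactly $5$, $9$ and $15$ for $L=2,3,4$, and it is
$3L^2/4+O(L)$ in general.

\section{Discussion}\label{sec5}

Yang and Stufken (2012) asked how to choose the submatrix $C_{22}$ and how to
order the parameters and the $\Psi$ functions. Theorems~\ref{main1},
\ref{main2} and~\ref{main4} involve none of these choices. On a short interval,
the question is reduced, apart from boundary cases, to the linear matrix
inequality \eqref{lmi} in $k+1$ unknowns. On a long interval the exact criterion
can take real work to evaluate, as Proposition~\ref{p3} shows.

A design $\xi_0$ from Theorem~\ref{two}(b) or~\ref{wide}(b) is the only maximizer
of the smallest eigenvalue of $I_{\xi_0}^{-1/2}I_\xi I_{\xi_0}^{-1/2}$. It is thus
the unique $E$-optimal design for a linear transformation of $\theta$, whatever
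the $a_l$ are. This contradicts the first assertion of Theorem 4.1 in the March
2020 preprint of Dette, Liu and Yue (2022), according to which optimal designs on
$[0,\infty)$ have at most $2L$ points for every information function when
$\lambda_l\ge|a_l|/2$. We have not checked whether the published version retains
that assertion.

Our lower bounds concern the Loewner ordering. They do not show that a particular
criterion such as $D$-optimality needs more than $2L$ points, nor that much
efficiency is lost by using only $2L$ points. The neighborhoods in
Theorem~\ref{open} are not explicit, and for $L\ge3$ the exact set of rates for
which $2L$ points suffice remains unknown.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{Proposition}\label{p1}
Consider model \eqref{model}.
\begin{itemize}
\item[(a)] If every function $1-\phi_N$ with $N>0$ has fewer than $2n+1$ real
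zeros, the designs with at most $n$ points, including $U$, form a complete class.
\item[(b)] If there is an attainable multiset of size $2n-1$, some design with
$n$ support points in $[U,V]$ is dominated by no other design on $[U,\infty)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Scale $N>0$ so that the maximum of $\phi_N$ on $[U,V]$ is $1$. The function
$G=1-\phi_N$ tends to $-\infty$ as $x\to-\infty$, so it has a zero in
$(-\infty,U]$. An interior contact point is at least a double zero. If $V$ is a
contact point and a simple zero, then $G$ is negative just after $V$ and has
another zero beyond it, since $G\to1$ as $x\to\infty$. Hence $n$ contact points
in $(U,V]$ would give $2n+1$ zeros. Now apply Theorem~\ref{main1}(b).

(b) Let $\mathcal V$ be the span of the functions $x^je^{-\sigma x}$, where $j$
is less than the multiplicity of $\sigma$ in $\Sigma$. Then $1-\Phi_\Sigma$ is
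the element of $\mathcal V$ that interpolates the constant $1$ at the node $0$
taken $2n-1$ times. For $h>0$, let $\psi_h\in\mathcal V$ interpolate $1$ once at
$0$ and twice at each of $h,2h,\dots,(n-1)h$. By (Z1) and the continuity of
divided differences, $\psi_h\to1-\Phi_\Sigma$ as $h\to0$. The range of the linear
map $N\mapsto\phi_N$ contains $\mathcal V$. So for small $h$ we have
$\psi_h=\phi_{N_h}$ with $N_h>0$, and all nodes lie in $[0,V]$.

By (Z1), $1-\psi_h$ has no zeros beyond the prescribed ones. It tends to $1$ at
infinity, so it is nonnegative on $[0,\infty)$ and the contact set is
$\{0,h,\dots,(n-1)h\}$. Elements of $\mathcal V$ take arbitrary values on this
set, so the matrices $C(jh)$ are linearly independent. Lemma~\ref{lem1}(b)
applies.
\end{proof}

\begin{Proposition}\label{p2}
For $0<\lambda\le1/30$, the function $R_\lambda$ in \eqref{R} attains its
supremum at a point $d>10$. On this range $\kappa$ is continuous and strictly
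increasing, and $\kappa(2/123)<1<\kappa(1/61)$.
\end{Proposition}

\begin{proof}
Write $Q_j=(y-c_j)^2+v_j$. Then
\[
c_0>25,\quad 0.96<c_1<1,\quad 4.5<c_2<5,\qquad
v_0>900,\quad v_1<7,\quad v_2>15/4 .
\]
For $y\le0$ and $j=0,2$ we have $(y-c_j)^2-(y-c_1)^2>19$, so that $Q_1<Q_j$. For
$0\le y\le10$ we have $Q_1<107$ and
\[
Q_1\le8(y-c_2)^2+\tfrac87(c_2-c_1)^2+7<8Q_2,
\]
so that $Q_1^2<856Q_2<Q_0Q_2$. Thus $Q_1^2<Q_0Q_2$ for all $y\le10$. The reverse
inequality holds for large $y$, because $Q_1^2-Q_0Q_2$ is a cubic with leading
coefficient $2/s_0+2/s_2-4/s_1>0$. Since $Q_1^2/(Q_0Q_2)\to1$, the first claim
follows.

Next fix $y$. Each $Q_j$ has the form $(t-1/s)^2+1/s^2+v$, where $s=s_j$ and the
numbers $t$ and $v>0$ do not depend on $\lambda$. With $\zeta=st$,
\[
s\,\frac{\partial\log Q_j}{\partial\lambda}
=\frac{2\zeta-4}{\zeta^2-2\zeta+2+vs^2}\in[-3,1/2].
\]
Hence $-\partial\log(Q_j/s_j)/\partial\lambda$ lies between $1/(2s_j)$ and
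$4/s_j$, and
\[
7\le\frac1{2\lambda}-8\le\frac{\partial\log R_\lambda(y)}{\partial\lambda}
\le\frac4\lambda+2 .
\]
These bounds are uniform in $y$, so $\kappa$ is continuous and strictly
increasing.

For $\lambda=1/61$ and $y=119$ we have $16s_0s_2/s_1^2>0.5119$, $Q_0=7631$,
$Q_1>13934$ and $Q_2<13001$. These give $R_\lambda(119)>1$.

For $\lambda=2/123$ we have $16s_0s_2/s_1^2<0.508$ and
$Q_0=y^2-114y+7035\ge3786$. For $y\ge10$, also $Q_1\le y^2-1.96y+8$ and
$Q_2\ge(y-5)^2$, whence
\[
Q_1/\sqrt{Q_2}\le y+3.04+23.2/(y-5).
\]
For $10\le y\le60$ this is less than $68$, and $0.508\cdot68^2<3786$. For
$y\ge60$ it is less than $y+3.5$, and
\[
Q_0-0.508(y+3.5)^2=0.492y^2-117.556y+7028.777
\]
has a negative discriminant. So $R_\lambda<1$ for $y\ge10$, and
$\kappa(2/123)<1$.
\end{proof}

\begin{Proposition}\label{p3}
Let $L=2$, $\lambda\le1/30$ and $\kappa(\lambda)\ge1$. Then $1-\phi_N$ has fewer
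than nine real zeros for every $N>0$.
\end{Proposition}

\begin{proof}
We first remove six zeros by an operation that depends on a free point $t$, and
then let $t$ move. Put $W(u)=\prod_{j=0}^2(u-s_j)^2$ and, for $y>0$,
\[
J(y)=\int_0^\infty W(u)e^{-uy}du,\qquad
J_j(y)=\int_{s_j}^\infty W(u)e^{-uy}du,\qquad \mu_j=-(J_j/J)' .
\]
Under the density proportional to $W(u)e^{-uy}$, the number $\mu_j(y)$ is the
covariance of $u$ and the indicator of $u>s_j$. So $\mu_j>0$.

Let $G=1-\sum p_j(x)e^{-s_jx}$ with arbitrary quadratics $p_j$, and put
$\alpha_j(t)=p_j(t)e^{-s_jt}$. The function $G(t+y)/y$ of $y$ differs from
$1/y-\sum\alpha_j(t)e^{-s_jy}/y$ by a combination of the functions $e^{-s_jy}$
and $ye^{-s_jy}$. Since $e^{-sy}/y=\int_s^\infty e^{-uy}du$, we obtain
\begin{equation}\label{g}
g_t(y):=\prod_{j=0}^2(D_y+s_j)^2\,\frac{G(t+y)}y
=\int_0^\infty\sigma_t(u)W(u)e^{-uy}du,
\end{equation}
where $\sigma_t(u)=1-\sum_j\alpha_j(t)\mathbf 1\{u>s_j\}$. This step function
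equals $1$ on $(0,s_0)$ and $G(t)$ on $(s_2,\infty)$. In particular $g_t(y)>0$
for large $y$. For $H_t=g_t/J$ we have
\begin{equation}\label{H}
H_t'(y)=\sum_j\alpha_j(t)\mu_j(y).
\end{equation}

\emph{Step 1.} Let $d>10$ maximize $R_\lambda$. We claim that
\begin{equation}\label{mu}
\mu_0(d)\mu_2(d)\ge\mu_1(d)^2 .
\end{equation}
Apply \eqref{g} to $G=\Phi$, which has a zero of order nine at $0$. For every
$y>0$, the function $H_{-y}$ then has a triple zero at $y$. With
$\beta_j(y)=\pi_j(-y)e^{s_jy}$, equation \eqref{H} gives
$\beta^T\mu=\beta^T\mu'=0$ for all $y>0$. Differentiating the first identity, we
also get $(\beta')^T\mu=0$.

The vectors $\beta$ and $\beta'$ are linearly independent, because
$|Q_j'/Q_j|<1$ and so
\[
\{\log(\beta_2/\beta_0)\}'=2+Q_2'/Q_2-Q_0'/Q_0>0 .
\]
The vector $(1/\beta_0,-2/\beta_1,1/\beta_2)$ is orthogonal to $\beta$. At the
critical point $d$ of $R_\lambda=\beta_1^2/(4\beta_0\beta_2)$ it is orthogonal to
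$\beta'$ as well. Hence it is proportional to $\mu(d)$, and
$\mu_0\mu_2/\mu_1^2=R_\lambda(d)\ge1$ at $d$. This proves \eqref{mu}.

From now on let $G=1-\phi_N$ with $N>0$. By \eqref{form}, $\alpha_0,\alpha_2>0$
and $\alpha_1^2<4\alpha_0\alpha_2$. Together with \eqref{H} and \eqref{mu}, this
gives
\begin{equation}\label{pos}
H_t'(d)>0\qquad\text{for every real }t.
\end{equation}

\emph{Step 2.} Suppose that $G$ has real zeros $z_1\le\dots\le z_9$, and let
$t<z_1$. By Rolle's theorem $g_t$ has at least three zeros in $[z_1-t,z_9-t]$,
and by (Z2) it has at most three positive zeros. Denote them by
$y_1(t)\le y_2(t)\le y_3(t)$. They are continuous in $t$. Indeed, they are
locally confined to a compact subset of $(0,\infty)$, and any limit of such
triples consists of zeros of the limiting function, with multiplicity.

We have $H_t'(y_2(t))\le0$. This is clear if $y_2(t)$ is a multiple zero.
Otherwise all three zeros are simple, and $H_t$, which is eventually positive,
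decreases through the middle one. By \eqref{pos}, $y_2(t)\ne d$. Since
$y_2(t)\ge z_1-t\to\infty$ as $t\to-\infty$, it follows that $y_2(t)>d$ for all
$t<z_1$. Letting $t\uparrow z_1$ along a suitable sequence, we find two zeros
$\bar y_2\le\bar y_3$ of $g_{z_1}$ in $[d,\infty)$.

\emph{Step 3.} Because $G(z_1)=0$, the function $\sigma_{z_1}$ vanishes on
$(s_2,\infty)$. By (Z2) its signs on $(0,s_0)$, $(s_0,s_1)$ and $(s_1,s_2)$ must
be $+,-,+$. Let $h(y)=e^{s_1y}g_{z_1}(y)$. In
\[
h'(y)=e^{s_1y}\int_0^{s_2}(s_1-u)\sigma_{z_1}(u)W(u)e^{-uy}du
\]
the integrand has the signs $+,-,-$. So $h'$ has at most one positive zero and is
positive for large $y$. By Rolle's theorem it has a zero in
$[\bar y_2,\bar y_3]$. Hence $h'\le0$ on $(0,\bar y_2]$, which gives
\[
h'(d)\le0,\qquad h(d)\ge h(\bar y_2)=0 .
\]

Finally, the four-point Gauss--Laguerre formula has positive weights and is exact
up to degree $7$. Its nodes are the zeros of $x^4-16x^3+72x^2-96x+24$, all of
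which are less than $10$. Since $W\ge0$ has degree $6$, the formula gives
\[
\int_0^\infty uW(u)e^{-ud}du\le\frac{10}dJ(d)<s_1J(d).
\]
Thus $e^{s_1y}J(y)$ has a positive derivative at $d$. As
$H_{z_1}=h/(e^{s_1y}J)$, we conclude that $H_{z_1}'(d)\le0$, which contradicts
\eqref{pos}.
\end{proof}

\begin{Proposition}\label{p4}
Suppose that $\lambda_1,\dots,\lambda_{L-1}$ admit an attainable multiset
$\Sigma$ of odd size $\nu$. Let $r$ be a positive odd integer with $r\le3(L-1)$
and $2r-2<\nu$. Then, for all sufficiently large $\Lambda$, the rates
$\lambda_1,\dots,\lambda_{L-1},\Lambda$ admit an attainable multiset of size
$\nu+r+3$.
\end{Proposition}

\begin{proof}
Write $1-\Phi_\Sigma=\phi_N$ with $N>0$. Choose a multiset $\Gamma$ of $r$ of the
old rates, using each at most three times. Form $\Sigma'$ by adding to $\Sigma$
the numbers $\Lambda+\gamma$, $\gamma\in\Gamma$, and three copies of $2\Lambda$.
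We represent $1-\Phi_{\Sigma'}$ by a symmetric matrix with blocks $N_{11}$,
$N_{21}$ and $N_{22}$. The index $1$ refers to the old components of $f$, and the
index $2$ to $e^{-\Lambda x}$ and $xe^{-\Lambda x}$. The nonzero poles of
\eqref{res} fall into three groups, one for each block.

Near the poles in $\Sigma$, the new factors tend uniformly to $1$ as
$\Lambda\to\infty$. The coefficients of the corresponding residues converge to
the old ones, so we can take $N_{11}\to N$.

For the poles $\Lambda+\gamma$, put $s=\Lambda+z$. Then \eqref{res} becomes
\[
\Lambda^{r-\nu-1}e^{-\Lambda x}\,
\frac{e^{-zx}\chi_\Lambda(z)}{\prod_{\gamma\in\Gamma}(\gamma-z)},
\]
where $\chi_\Lambda$ is analytic and bounded, uniformly for large $\Lambda$, on a
fixed disc containing $\Gamma$. The residues are combinations of the functions
$x^je^{-(\Lambda+\gamma)x}$, $j\le2$, with coefficients $O(\Lambda^{r-\nu-1})$.
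Each of these functions is the product of an old and a new component of $f$. So
we can take $N_{21}=O(\Lambda^{r-\nu-1})$.

Near $2\Lambda$, write \eqref{res} as $e^{-sx}\psi(s)/(2\Lambda-s)^3$. This pole
contributes
\[
\tfrac12\psi(2\Lambda)\{(x-b)^2+v\}e^{-2\Lambda x}
\]
to $1-\Phi_{\Sigma'}$, where $b$ and $v$ are the first two derivatives of
$\log|\psi|$ at $2\Lambda$. Here $b=O(\Lambda^{-1})$ and
\[
v=(2\Lambda)^{-2}+\sum_{\sigma\in\Sigma',\,\sigma\ne2\Lambda}
(\sigma-2\Lambda)^{-2}
\]
is of exact order $\Lambda^{-2}$. Since $\nu+r$ is even, $\psi(2\Lambda)$ is
positive, and it is of exact order $\Lambda^{2-\nu}$. Hence
\[
N_{22}=\frac{\psi(2\Lambda)}2\begin{pmatrix}b^2+v&-b\\-b&1\end{pmatrix}>0,
\qquad N_{22}^{-1}=O(\Lambda^{\nu}).
\]
It follows that $N_{21}^TN_{22}^{-1}N_{21}=O(\Lambda^{2r-2-\nu})\to0$. The Schur
complement of $N_{22}$ therefore tends to $N>0$, and the full matrix is positive
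definite for large $\Lambda$.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Arrow, K. J., Barankin, E. W.} and \textsc{Blackwell, D.} (1953).
Admissible points of convex sets. In \textit{Contributions to the Theory of
Games II} 87--91. Princeton Univ. Press.

\textsc{Calder\'on, A. P.} (1973). A note on biquadratic forms.
\textit{Linear Algebra Appl.} \textbf{7} 175--177.

\textsc{de la Garza, A.} (1954). Spacing of information in polynomial regression.
\textit{Ann. Math. Statist.} \textbf{25} 123--130.

\textsc{Dette, H., Liu, X.} and \textsc{Yue, R.-X.} (2022). Design admissibility
and de la Garza phenomenon in multifactor experiments. \textit{Ann. Statist.}
\textbf{50} 1247--1265. Preprint arXiv:2003.09493.

\textsc{Dette, H.} and \textsc{Melas, V. B.} (2011). A note on the de la Garza
phenomenon for locally optimal designs. \textit{Ann. Statist.} \textbf{39}
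1266--1281.

\textsc{Dette, H., Melas, V. B.} and \textsc{Wong, W. K.} (2006). Locally
$D$-optimal designs for exponential regression models. \textit{Statist. Sinica}
\textbf{16} 789--803.

\textsc{Dette, H.} and \textsc{Schorning, K.} (2013). Complete classes of designs
for nonlinear regression models and principal representations of moment spaces.
\textit{Ann. Statist.} \textbf{41} 1260--1267.

\textsc{Hu, L., Yang, M.} and \textsc{Stufken, J.} (2015). Saturated locally
optimal designs under differentiable optimality criteria. \textit{Ann. Statist.}
\textbf{43} 30--56.

\textsc{Karlin, S.} and \textsc{Studden, W. J.} (1966). \textit{Tchebycheff
Systems: With Applications in Analysis and Statistics}. Interscience, New York.

\textsc{Kiefer, J.} and \textsc{Wolfowitz, J.} (1960). The equivalence of two
extremum problems. \textit{Canad. J. Math.} \textbf{12} 363--366.

\textsc{P\'olya, G.} (1922). On the mean-value theorem corresponding to a given
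linear homogeneous differential equation. \textit{Trans. Amer. Math. Soc.}
\textbf{24} 312--324.

\textsc{P\'olya, G.} and \textsc{Szeg\H{o}, G.} (1976). \textit{Problems and
Theorems in Analysis II}. Springer, New York.

\textsc{Pukelsheim, F.} (1993). \textit{Optimal Design of Experiments}. Wiley,
New York.

\textsc{Yang, M.} (2010). On the de la Garza phenomenon. \textit{Ann. Statist.}
\textbf{38} 2499--2524.

\textsc{Yang, M.} and \textsc{Stufken, J.} (2009). Support points of locally
optimal designs for nonlinear models with two parameters. \textit{Ann. Statist.}
\textbf{37} 518--541.

\textsc{Yang, M.} and \textsc{Stufken, J.} (2012). Identifying locally optimal
designs for nonlinear models: A simple extension with profound consequences.
\textit{Ann. Statist.} \textbf{40} 1665--1681.

\endgroup
\end{document}
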